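\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title{A short proof, by resultants, of the large deviation principle\\
for zeros of polynomials with exponential coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Zeitouni proved a large deviation principle for the empirical
measure of zeros of a polynomial with i.i.d.\ exponential coefficients. We
give a short, self-contained proof of the full theorem. For the lower bound we
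construct an explicit parallelepiped of polynomials whose coefficients are
automatically positive and whose volume is essentially a power of a resultant.
The theorems of Bergweiler--Eremenko, De Angelis and Obrechkoff, on which the
original proof rests, are not needed.
\end{abstract}

\section{Introduction}

For a nonconstant polynomial $F$, let $\mu_F$ be the empirical probability
measure of its zeros, counted with multiplicity. Let $\M(\C)$ be the space of
probability measures on $\C$ with the weak topology. Let $\cP$ be the closure in
$\M(\C)$ of the set of measures $\mu_P$, where $P$ has positive coefficients.
Put
\[
I(\mu)=\frac12\iint\log\frac{|1-z|\,|1-w|}{|z-w|}\,d\mu(z)\,d\mu(w)
\quad\text{for }\mu\in\cP,\qquad I(\mu)=\infty\quad\text{for }\mu\notin\cP .
\]
As in \cite{GZ}, this double integral is the meaning of
$\int\log|1-z|\,d\mu-\frac12\iint\log|z-w|\,d\mu\,d\mu$.
Let $\xi_0,\xi_1,\dots$ be i.i.d.\ exponential variables of parameter $1$, and
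set $P_n(z)=\sum_{k=0}^n\xi_kz^k$ and $L_n=\mu_{P_n}$.

\begin{theorem}[Ghosh--Zeitouni {\cite[Theorem 1.1]{GZ}}]\label{main}
The function $I$ is well defined, takes values in $[0,\infty]$, and has compact
level sets $\{I\le M\}$. For all open $O$ and closed $E$ in $\M(\C)$,
\[
\liminf_{n\to\infty}\frac1{n^2}\log\Prob(L_n\in O)\ge-\inf_O I,
\qquad
\limsup_{n\to\infty}\frac1{n^2}\log\Prob(L_n\in E)\le-\inf_E I .
\]
\end{theorem}

\paragraph{Previous work.}
The analogous results for complex and real Gaussian coefficients are due to
Zeitouni and Zelditch \cite{ZZ} and to Butez \cite{Bu}. Butez and Zeitouni
\cite{BZ} extended all three results to a wide class of densities by a
comparison argument, which takes Theorem~\ref{main} as an input. The only proof
of Theorem~\ref{main} that we know of is the original one.

Its main difficulty is the lower bound. There one places $n$ zeros near
prescribed positions, and must make sure that the resulting polynomial has
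positive coefficients. Ghosh and Zeitouni use the description of $\cP$ by
Bergweiler and Eremenko \cite{BE}, and follow the logarithmic energy through a
six-step version of the approximation scheme of \cite{BE}. They then prove a
stability theorem for potentials, discretize the measure with separated atoms,
and make De Angelis' theorem on positivity of high powers \cite{DA} uniform
under perturbation. Their upper bound uses Obrechkoff's theorem on zeros in
sectors and a separate proof of exponential tightness.

\paragraph{What is new.}
The statement is that of \cite{GZ}; the proof is new. We prove the lower bound in
the space of coefficients, directly from the definition of $\cP$. Take two
polynomials $p,q$ of degree $d$ with positive coefficients, whose zeros
approximate the target measure. Perturb $p^m+q^m$ by small positive multiples of
the polynomials $z^ip^{m-1-j}q^j$. Then:
\begin{itemize}
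\item positivity is automatic, since we only add and multiply;
\item the zero distribution is controlled, since $p^m+q^m$ dominates the
perturbation almost everywhere;
\item the volume of the set of perturbations is essentially
$|\Res(p,q)|^{m^2/2}$, and $d^{-2}\log|\Res(p,q)|$ is a discrete logarithmic
energy.
\end{itemize}
This replaces all the steps of the lower bound listed above. In addition, the
substitution $x=1/(1-z)$ and one application of Jensen's formula put all the
measures in a single compact set. This replaces Obrechkoff's theorem and
exponential tightness.

Apart from basic measure theory, we use only Jensen's formula, the identity
$\Delta\log|x|=2\pi\delta_0$, and the Sylvester and Vandermonde determinants.

Some ingredients have precedents. Determinant identities like Lemma~\ref{det}
appear in arithmetic dynamics, in the work of Baker and Rumely \cite{BR} and
Baker \cite{Ba}. The upper bound combines the Jacobian used in \cite{Za,GZ} with
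the truncation argument of Ben Arous and Guionnet \cite{BG}. The kernel of $I$
is written in terms of $1/(1-z)$ at one point in \cite{GZ}, and the Riemann
sphere is used in \cite{ZZ,Bu}. No result of these papers is assumed below.

\section{A change of variable}

Let $V_n$ be the space of real polynomials in $x$ of degree at most $n$. Volumes
and determinants refer to the monomial basis. The monic polynomials
\[
b_{n,k}(x)=(x-1)^kx^{n-k},\qquad 0\le k\le n,
\]
form a basis of $V_n$ of determinant $\pm1$, because the lowest term of
$b_{n,k}$ is $\pm x^{n-k}$. Let $C_n=\{\sum_ka_kb_{n,k}:\text{all }a_k>0\}$.
This cone is the interior of its closure $\overline C_n$.

Put $T(z)=1/(1-z)$. If $P(z)=\sum_{k=0}^na_kz^k$ has positive coefficients and
zeros $z_j$, then
\begin{equation}\label{change}
\sum_ka_kb_{n,k}(x)=x^nP(1-1/x)=P(1)\prod_j\bigl(x-T(z_j)\bigr).
\end{equation}
We therefore study the zeros of $Q_n=\sum_k\xi_kb_{n,k}$, and return to the
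variable $z$ in Section~\ref{back}. If $c(F)$ denotes the leading coefficient of
$F$, then
\begin{equation}\label{density}
Q_n\text{ has density }e^{-c(F)}\mathbf 1_{C_n}(F)\text{ on }V_n .
\end{equation}

The cones have two simple properties.
\begin{itemize}
\item[(C1)] $\overline C_n\cdot\overline C_m\subset\overline C_{n+m}$.
\item[(C2)] Let $\phi(x)=\alpha x+\beta$, with $\alpha>0$, map $[0,1]$ into
itself. If $\prod_j(x-x_j)\in C_n$, then $\prod_j(x-\phi(x_j))\in C_n$.
\end{itemize}
The first holds since $b_{n,k}b_{m,l}=b_{n+m,k+l}$. For the second, the linear
automorphism $F\mapsto\alpha^nF\circ\phi^{-1}$ of $V_n$ sends $b_{n,k}$ to
$(x-\phi(1))^k(x-\phi(0))^{n-k}$. This lies in $\overline C_n$ by (C1), because
$x-a\in\overline C_1$ for $a\in[0,1]$. So the automorphism maps $\overline C_n$
into itself, and hence maps the interior $C_n$ into itself.

Let $\K$ be the closure in $\M(\C)$ of $\{\mu_F:F\in C_n,\ n\ge1\}$.

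\begin{lemma}\label{tail}
For $\mu\in\K$ and $t>0$ we have $\mu(|x|>t)\le e/t$. Consequently:
\begin{itemize}
\item[(a)] $\K$ is compact, and all zeros of any $F\in C_n$ satisfy $|x|\le3n$.
\item[(b)] If $g:\C\to\R$ is continuous and $O(\log|x|)$ at infinity, then
$\int g\,d\mu$ and $\iint g(x-y)\,d\mu(x)\,d\mu(y)$ are continuous functions of
$\mu\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
A monic $F\in C_n$ is a convex combination of the $b_{n,k}$, so $|F|\le(R+1)^n$
on the circle $|x|=R$. Jensen's formula gives
\[
\mu_F(|x|>eR)\le\int\log_+\frac{|x|}R\,d\mu_F(x)\le\log\frac{R+1}R\le\frac1R .
\]
The bound passes to weak limits because $\{|x|>eR\}$ is open. Part (a) follows
from Prokhorov's theorem and from $e/(3n)<1/n$. In (b), the tail bound shows that
the integrands have second moments bounded uniformly over $\K$, so they are
uniformly integrable.
\end{proof}

For $0<\eps\le1$ let $\ell_\eps(x)=\log\max(|x|,\eps)$. For $\mu\in\K$ define
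\[
U_\mu(x)=\int\log|x-y|\,d\mu(y),\qquad
\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y),
\]
and $\Sigma_\eps(\mu)=\iint\ell_\eps(x-y)\,d\mu(x)\,d\mu(y)$. Each $\Sigma_\eps$
is finite and continuous on $\K$, and $\Sigma_\eps\downarrow\Sigma$ as
$\eps\downarrow0$. Hence $\Sigma:\K\to[-\infty,\infty)$ is well defined and upper
semicontinuous. We also need the usual link between measures and potentials.

\begin{lemma}\label{pot}
Let $\mu_j\in\K$. If $\mu_j\to\mu$, then $U_{\mu_j}\to U_\mu$ in
$L^1_{\rm loc}(\C)$. Conversely, if $U_{\mu_j}\to u$ almost everywhere or in
$L^1_{\rm loc}$, then there is a unique $\nu\in\K$ with $U_\nu=u$ a.e., and
$\mu_j\to\nu$.
\end{lemma}

\begin{proof}
If $\mu_j\to\mu$, then $\ell_\eps*\mu_j\to\ell_\eps*\mu$ pointwise and locally
boundedly, by Lemma~\ref{tail}. For every $\nu\in\K$, the nonnegative function
$\ell_\eps*\nu-U_\nu$ has integral
$\int_\C(\ell_\eps-\log|\cdot|)=\pi\eps^2/2$. Letting $\eps\to0$ proves the
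first claim. For the converse, the first claim shows that every limit point
$\nu$ of $(\mu_j)$ satisfies $U_\nu=u$ a.e. This determines
$\nu=\Delta U_\nu/2\pi$, and $\K$ is compact.
\end{proof}

\section{The lower bound}

Let $p,s$ be real monic polynomials of degrees $d,l\ge1$, with zeros $x_i$ and
$y_j$. Their resultant is $\Res(p,s)=\prod_{i,j}(x_i-y_j)$. Sylvester's formula
says that the linear map
\[
V_{l-1}\times V_{d-1}\to V_{l+d-1},\qquad (f,g)\mapsto pf+sg,
\]
has determinant $\pm\Res(p,s)$.

Fix monic $p,q\in C_d$, and note that $p(0)\ne0$. Write $n=md+r$ with
$0\le r<d$. Let $\B_n$ be the following list of $n+1$ polynomials:
\[
p^m\,b_{r,i}\quad(0\le i\le r),\qquad\qquad
p^{m-1-j}q^j\,x^{r+1}\,b_{d-1,i}\quad(0\le j<m,\ \ 0\le i<d).
\]
They are monic of degree $n$, and they lie in $\overline C_n$ by (C1).

\begin{lemma}\label{det}
$|\det\B_n|=|\Res(p,q)|^{m(m-1)/2}\,|p(0)|^{m(r+1)}$.
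\end{lemma}

\begin{proof}
For $m=0$ both sides equal $1$. Put $s=q^mx^{r+1}$, of degree $n+1$. The list
$\B_{n+d}$ consists of $p\,\B_n$ and the polynomials $s\,b_{d-1,i}$, $0\le i<d$.
By Sylvester's formula,
\[
|\det\B_{n+d}|=|\Res(p,s)|\,|\det\B_n|=|\Res(p,q)|^m\,|p(0)|^{r+1}\,|\det\B_n|.
\]
The lemma follows by induction on $m$.
\end{proof}

\begin{proposition}\label{box}
Let $p,q\in C_d$ be monic, with $\Res(p,q)\ne0$. There is $\nu_{p,q}\in\K$ whose
potential equals $\max(U_{\mu_p},U_{\mu_q})$ a.e. For every open subset $G$ of
$\K$ containing $\nu_{p,q}$,
\[
\liminf_{n\to\infty}\frac1{n^2}\log\Prob(\mu_{Q_n}\in G)\ge
\frac1{2d^2}\log|\Res(p,q)| .
\]
\end{proposition}

\begin{proof}
Consider the parallelepiped
\[
\Pi_n=\Bigl\{x^r(p^m+q^m)+\sum_{B\in\B_n}t_BB\ :\ 0<t_B<n^{-2}\Bigr\}.
\]
It lies in $\overline C_n$ and is open by Lemma~\ref{det}, so it lies in $C_n$.
On $\Pi_n$ we have $2\le c(F)\le4$. By \eqref{density} and Lemma~\ref{det},
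\begin{equation}\label{volume}
\Prob(Q_n\in\Pi_n)\ge e^{-4}n^{-2(n+1)}|\det\B_n|
=\exp\Bigl(\frac{n^2}{2d^2}\log|\Res(p,q)|+O(n\log n)\Bigr).
\end{equation}

Now take any sequence $F_n\in\Pi_n$. Fix $x\ne0$ with $|p(x)|\ne|q(x)|$. Almost
every $x\in\C$ qualifies, because $|p|^2-|q|^2$ is a polynomial in
$\operatorname{Re}x,\operatorname{Im}x$ which is nonzero at the zeros of $p$.
Let $M=\max(|p(x)|,|q(x)|)>0$. Every $B\in\B_n$ satisfies $|B(x)|\le KM^m$, where
$K$ depends only on $x,p,q$. So the sum over $\B_n$ contributes $O(M^m/n)$ to
$F_n(x)$, and
\[
|F_n(x)|=M^m\bigl(|x|^r+o(1)\bigr).
\]
Since $0\le r<d$, it follows that
\[
U_{\mu_{F_n}}(x)=\frac1n\log\frac{|F_n(x)|}{c(F_n)}\longrightarrow
\frac1d\log M=\max\bigl(U_{\mu_p}(x),U_{\mu_q}(x)\bigr).
\]
By Lemma~\ref{pot}, $\nu_{p,q}$ exists and $\mu_{F_n}\to\nu_{p,q}$. The sequence
$(F_n)$ was arbitrary, so for large $n$ we have $\mu_F\in G$ for every
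$F\in\Pi_n$. Now apply \eqref{volume}.
\end{proof}

It remains to choose $p$ and $q$. We take two slightly displaced copies of one
polynomial.

\begin{lemma}\label{pair}
Let $\mu\in\K$ with $\Sigma(\mu)>-\infty$. There are monic $p_j,q_j\in C_{d_j}$
with $\Res(p_j,q_j)\ne0$ such that $\mu_{p_j}\to\mu$, $\mu_{q_j}\to\mu$ and
\[
\liminf_{j\to\infty}d_j^{-2}\log|\Res(p_j,q_j)|\ge\Sigma(\mu).
\]
\end{lemma}

\begin{proof}
For $\delta>0$ and $\nu\in\K$ put
\[
\kappa_\delta(x)=\int_0^1\log|x+\delta t|\,dt,\qquad
W_\delta(\nu)=\iint\kappa_\delta(x-y)\,d\nu(x)\,d\nu(y).
\]
The function $\kappa_1(a+ib)=\int_a^{a+1}\log|t+ib|\,dt$ is continuous on $\C$
by dominated convergence. The function $h(x)=\kappa_1(x)-\log|x|$ tends to $0$ at
infinity and to $+\infty$ at $0$, so it is bounded below. Moreover,
\[
\kappa_\delta(x)=\log\delta+\kappa_1(x/\delta)=\log|x|+h(x/\delta),
\]
the last expression being valid for $x\neq0$. Thus $W_\delta$ is continuous on
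$\K$ by Lemma~\ref{tail}(b). Since $\log|x-y|$ is $\mu\otimes\mu$-integrable,
Fatou's lemma gives $\liminf_{\delta\to0}W_\delta(\mu)\ge\Sigma(\mu)$.

Fix a metric on $\K$ and let $\delta=1/j$. By the definition of $\K$, there is a
monic $F=\prod_{i=1}^d(x-x_i)$ in some $C_d$ such that $\mu_F$ is within distance
$\delta$ of $\mu$ and $W_\delta(\mu_F)\ge W_\delta(\mu)-\delta$. By (C2),
\[
F_t(x)=\prod_{i=1}^d\Bigl(x-\frac{x_i+\delta t}{1+\delta}\Bigr)
\]
belongs to $C_d$ for all $t\in[0,1]$. By the definition of the resultant,
\[
\int_0^1d^{-2}\log|\Res(F_t,F_0)|\,dt=W_\delta(\mu_F)-\log(1+\delta)
\ge W_\delta(\mu)-2\delta .
\]
Choose $t$ at which the integrand is at least its mean, and set $d_j=d$,
$p_j=F_t$, $q_j=F_0$. This gives the claims about the resultants. As
$j\to\infty$, the maps $x\mapsto(x+\delta t)/(1+\delta)$ tend to the identity
locally uniformly, so $\mu_{p_j}$ and $\mu_{q_j}$ tend to $\mu$.
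\end{proof}

Now let $G$ be open in $\K$, and let $\mu\in G$ have $\Sigma(\mu)>-\infty$. Take
$p_j,q_j$ from Lemma~\ref{pair}. By Lemma~\ref{pot}, both $U_{\mu_{p_j}}$ and
$U_{\mu_{q_j}}$ tend to $U_\mu$ in $L^1_{\rm loc}$, and hence so does their
maximum. By the same lemma, $\nu_{p_j,q_j}\to\mu$. So $\nu_{p_j,q_j}\in G$ for
large $j$. Apply Proposition~\ref{box}, let $j\to\infty$, and take the supremum
over $\mu$:
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1{n^2}\log\Prob(\mu_{Q_n}\in G)\ge\frac12\sup_G\Sigma .
\end{equation}

\section{The upper bound}

Let $A$ be closed in $\K$. We show that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac1{n^2}\log\Prob(\mu_{Q_n}\in A)\le\frac12\sup_A\Sigma .
\end{equation}
Let $S_n$ be the set of monic $F\in C_n$ with $\mu_F\in A$, viewed as a subset of
$\R^n$ through the non-leading coefficients. By \eqref{density},
\[
\Prob(\mu_{Q_n}\in A)=\vol(S_n)\int_0^\infty c^ne^{-c}\,dc=n!\,\vol(S_n).
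\]
The map from the zeros $x_1,\dots,x_n$ of a monic $F$ to its coefficients has
complex Jacobian of modulus $D(F)=\prod_{i<j}|x_i-x_j|$. For $F\in S_n$ the zeros
can be written as
\[
u_1\pm iv_1,\ \dots,\ u_k\pm iv_k,\ w_1,\dots,w_{n-2k},
\]
with $0\le k\le n/2$ and, by Lemma~\ref{tail}(a), $(u,v,w)\in[-3n,3n]^n$. In
these real parameters the Jacobian has modulus $2^kD(F)$. Summing over $k$ gives
\begin{equation}\label{sup}
\Prob(\mu_{Q_n}\in A)\le n!\,(n+1)\,2^n(6n)^n\sup_{S_n}D
=e^{O(n\log n)}\sup_{S_n}D .
\end{equation}

We may assume that the left side of \eqref{upper} is not $-\infty$. Pass to a
subsequence that realizes it, and pick $F_n\in S_n$ with
$D(F_n)\ge\frac12\sup_{S_n}D$. By compactness we may also assume that
$\mu_{F_n}\to\mu\in A$. For each $\eps$, the zeros $x_i$ of $F_n$ satisfy
\[
2\log D(F_n)\le\sum_{i\ne j}\ell_\eps(x_i-x_j)
=n^2\,\Sigma_\eps(\mu_{F_n})-n\log\eps .
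\]
By \eqref{sup} and the continuity of $\Sigma_\eps$, the left side of
\eqref{upper} is at most $\frac12\Sigma_\eps(\mu)$. Letting $\eps\downarrow0$
proves \eqref{upper}.

\section{Proof of Theorem \ref{main}}\label{back}

It remains to undo the change of variable. Let $\widehat\C$ be the Riemann
sphere. Then $\M(\C)$ is the topological subspace of $\M(\widehat\C)$ consisting
of the measures with no mass at $\infty$. The push-forward $T_*$ is a
homeomorphism of $\M(\widehat\C)$. By \eqref{change}, it maps the set of measures
$\mu_P$, where $P$ has positive coefficients, onto $\{\mu_F:F\in C_n,\ n\ge1\}$.
Also $T_*L_n=\mu_{Q_n}$. The compact set $\K$ is closed in $\M(\widehat\C)$, and
$T(\infty)=0$. Therefore $T_*$ restricts to a homeomorphism
\[
T_*:\cP\longrightarrow\K_0=\{\nu\in\K:\nu(\{0\})=0\}.
\]
In particular, measures in $\cP$ have no mass at $1$. Since
$|T(z)-T(w)|=|z-w|/(|1-z|\,|1-w|)$, the function $I$ is well defined, and
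\[
I(\mu)=-\tfrac12\,\Sigma(T_*\mu)\qquad\text{for }\mu\in\cP .
\]

A measure in $\K$ with an atom has $\Sigma=-\infty$. So $\Sigma=-\infty$ on
$\K\setminus\K_0$. For $M\in\R$, the compact set $\{\Sigma\ge-2M\}$ therefore
lies in $\K_0$, and its preimage $\{I\le M\}$ is compact.

Let $Y\subset\M(\C)$ be open (respectively, closed). Then
$T_*(Y\cap\cP)=A\cap\K_0$ for some $A$ that is open (respectively, closed) in
$\K$, and
\[
\Prob(L_n\in Y)=\Prob(\mu_{Q_n}\in A),\qquad
-\inf_YI=\tfrac12\sup_{A\cap\K_0}\Sigma=\tfrac12\sup_A\Sigma .
\]
The two bounds of Theorem~\ref{main} are thus \eqref{lower} and \eqref{upper}.
Finally, the lower bound for $O=\M(\C)$ gives $I\ge0$. \qed

\end{document}
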